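\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Sorting Proof of the Optimal Mechanism\\ for Ad-Supported Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform that sells content and carries advertising can screen its users by
withholding items or by showing ads. Ichihashi, Jeon, and Kim (2026)
characterize the optimal mix of these instruments through an assortative
matching between items and ads. We give a simpler, self-contained proof of
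their theorem under the same assumptions. Withholding an item acts like an ad
that earns nothing and whose nuisance equals the item's quality. Once the two
instruments are ranked in one list, the optimal contract takes the top of the
list, and the theorem follows by counting.
\end{abstract}

\section{Introduction}

Streaming services and newspapers make their cheaper plans less attractive in
two ways: They lock part of the catalog, and they add advertising. The two
choices interact, because a locked item cannot carry an ad.
\citet*{IJK}, hereafter IJK, determine how a monopoly platform should make both
choices when items differ in quality, ads differ in revenue and nuisance, and
consumers privately know their tastes.

Their main theorem divides consumers by the sign of the virtual value. Those
with negative virtual values get the lowest-quality items, each with an ad, and
their bundles grow with the type. Those with positive virtual values get the
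whole catalog, and the number of ads they see falls with the type. Both groups
see the ads that are most profitable once nuisance and information rents are
taken into account.

In this paper, we derive that theorem from one observation: \emph{Withholding
an item is a form of advertising.} Start from the full ad-free catalog of $I$
items, which has $I$ slots for ads. Showing an ad uses up one slot, lowers net
quality, and earns some revenue. Withholding an item also uses up one slot and
lowers net quality, and it earns zero. We call the latter a \emph{blackout}.
An allocation is thus a choice of at most $I$ ads and blackouts, and virtual
surplus is additive over the objects chosen. The platform simply sorts them and
takes the best.

Our contribution is to the proof; the theorem is IJK's. Their argument pads the
set of ads with fictitious ones, checks that a truncated surplus function is
submodular, applies a theorem on assortative matching, and translates the
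solution back to the model. We replace all four steps by a sort. They then show
that bundles grow with the type by a two-case argument by contradiction, which
is needed because the ranking of ads changes with the type. We only count the
ads that rank above a given blackout, so their ranking among themselves plays
no role. The remaining step, from virtual surplus to revenue, is standard and
common to both proofs. We write it out, so that no result on screening or
matching is assumed.

\section{Related Literature}

\paragraph{Ad-Supported Platforms.}
The closest work is IJK, which supersedes \citet*{IJK24}. We reprove their
Lemma~1, Theorem~1, and Corollary~1, whose original proofs are in their
Appendix~A. Their Proposition~S1, which allows item costs, contains the
shortest earlier argument we know for the monotonicity of bundles. It also
begins with assortative matching, and it then signs the slopes of piecewise
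affine order statistics of virtual ad profits. Our proof needs neither step,
although it rests on the same inequality between quality and nuisance.

Several ingredients come from IJK. They introduce virtual ad profits. They note
in their Remark~1 that payoffs do not depend on how the allocated items and ads
are paired, which is the starting point of our argument. They also use a count
of ads to compare order statistics when proving their Corollary~1.
\citet{Paramahamsa} studies a different problem, with one good, one ad, and
two-dimensional types.

\paragraph{Monopoly Screening.}
The reduction to virtual surplus is that of \citet{MussaRosen} and
\citet{Myerson}. Viewing a low tier as a degraded top tier follows
\citet{DeneckereMcAfee}, and IJK informally describe both limited access and
ads as damage. Similarly, \citet{Yang} treats the sale of a smaller bundle in
place of the grand bundle as a costly screening instrument. What we add is that
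the two kinds of damage here draw on one capacity constraint, and that this is
the only constraint on allocations.

\paragraph{Double Auctions.}
Pooling two sides of a market in one list is a familiar device in double
auctions: With $m$ single-unit sellers, one ranks bids and asks together, and
the $m$ units end up with the $m$ highest \citep*{SW,WWW}. We borrow this
device. Each item plays the role of a seller of one slot, and each ad plays the
role of a buyer.

\section{Model}

We use the model and notation of IJK. ``Increasing'' and ``decreasing'' are
meant weakly.

\paragraph{Items and Ads.}
There are items $\I=\{1,\dots,I\}$ and ads $\J=\{1,\dots,J\}$, with
$I,J\ge1$. Item qualities satisfy $0\le q(1)<\dots<q(I)$. Ad $j$ earns revenue
$r(j)\ge0$ and has disutility $d(j)\ge0$, not both zero. No ad outweighs an
item:
\begin{equation}\label{eq:net}
q(i)\ge d(j)\qquad\text{for all }i\in\I,\ j\in\J.
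\end{equation}

\paragraph{Contracts.}
An \emph{allocation} $(B,\pi)$ consists of a bundle $B\subseteq\I$ and an
advertising policy $\pi:\I\to\J\cup\{\emptyset\}$ that uses each ad at most
once. Here $\emptyset$ stands for no ad, and $r(\emptyset)=d(\emptyset)=0$. The
ads \emph{shown} are those in $\pi(B)\cap\J$. The net quality and the ad
revenue of the allocation are
\[
X=\sum_{i\in B}\bigl[q(i)-d(\pi(i))\bigr]\ge0
\qquad\text{and}\qquad
R=\sum_{i\in B}r(\pi(i)).
\]
A contract is an allocation together with a payment $T\in\mathbb{R}$.

\paragraph{Consumers.}
A consumer with private type $\theta\in[0,1]$ values a contract at
$\theta X-T$. Types have distribution $F$ with positive density $f$. The
virtual value $v(\theta)=\theta-[1-F(\theta)]/f(\theta)$ is continuous and
strictly increasing, and it vanishes at $\theta^0\in(0,1)$.

\paragraph{Mechanism Design.}
A mechanism measurably assigns a contract to each type. Write $X(\theta)$,
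$R(\theta)$, and $T(\theta)$ for the resulting quantities and
$U(\theta)=\theta X(\theta)-T(\theta)$ for the truthful payoff. Type $\theta$
obtains $U(t)+(\theta-t)X(t)$ by reporting $t$, so the platform solves
\begin{align}
\max\quad&\int_0^1\bigl[T(\theta)+R(\theta)\bigr]\dd F(\theta)
 \tag{M}\label{M}\\
\text{subject to}\quad&U(\theta)-U(t)\ge(\theta-t)X(t)
 \quad\text{for all }\theta,t, \tag{IC}\label{IC}\\
&U(\theta)\ge0\quad\text{for all }\theta. \tag{IR}\label{IR}
\end{align}

\subsection{Discussion of Assumptions}

These are the assumptions under which IJK state their Theorem~1. In particular,
there may be more or fewer ads than items, and an ad's revenue need not be
related to its disutility. In the theorem, distinct qualities serve only to
describe bundles by a quality cutoff. If some qualities coincide, our proof
applies unchanged to the description of bundles by item indices.

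\section{Optimal Mechanism}

We put ads and blackouts on a common scale, define a mechanism by sorting them,
and read the theorem off the sorted list. Appendix~\ref{app:main} contains the
complete proof.

\subsection{Virtual Profits of Ads and Blackouts}

For each item $i$, introduce a \emph{blackout} $b_i$ with
\[
r(b_i)=0\qquad\text{and}\qquad d(b_i)=q(i).
\]
An \emph{instrument} is an ad or a blackout. We extend IJK's \emph{virtual
profit} from ads to all $I+J$ instruments:
\[
\rho_\theta(s)=r(s)-v(\theta)\,d(s).
\]
An allocation $(B,\pi)$ \emph{uses} the set $S$ that consists of the ads shown
and the blackouts $b_i$ with $i\notin B$. Let $Q=\sum_{i\in\I}q(i)$.

\begin{lemma}\label{lem:sets}
A set $S$ of instruments is used by some allocation if and only if $|S|\le I$.
Any allocation that uses $S$ has exactly $I-|S|$ ad-free items in its bundle,
and its virtual surplus is
\begin{equation}\label{eq:sum}
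v(\theta)X+R=v(\theta)Q+\sum_{s\in S}\rho_\theta(s).
\end{equation}
\end{lemma}

The term $v(\theta)Q$ does not depend on the allocation. Maximizing virtual
surplus therefore means picking at most $I$ of $I+J$ given numbers so as to
maximize their sum.

\subsection{The Sorting Mechanism}

When $v(\theta)<0$, no instrument has a negative virtual profit. When
$v(\theta)\ge0$, no blackout has a positive one. This suggests the following
rule.

\begin{definition}\label{def:sort}
For $\theta<\theta^0$, list all instruments. For $\theta\ge\theta^0$, list only
the ads with $\rho_\theta(j)\ge0$. Order the list by decreasing $\rho_\theta$;
in a tie, ads precede blackouts, and otherwise the larger index comes first.
Let $S(\theta)$ consist of the first $I$ entries, or of all entries if there
are fewer. The \emph{sorting mechanism} gives type $\theta$ the bundle
$B(\theta)=\{i:b_i\notin S(\theta)\}$, places the $k$-th ad of $S(\theta)$ on
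the $k$-th lowest item of $B(\theta)$, and charges
\begin{equation}\label{eq:price}
T(\theta)=\theta X(\theta)-\int_0^\theta X(t)\dd t.
\end{equation}
\end{definition}

\subsection{Characterization of the Optimal Mechanism}

By Lemma~\ref{lem:sets}, sorting maximizes virtual surplus type by type. The
usual envelope argument then gives optimality.

\begin{lemma}\label{lem:opt}
The sorting mechanism solves \eqref{M}. Moreover, every solution of \eqref{M}
maximizes virtual surplus at almost every type.
\end{lemma}

\begin{remark}\label{rem:same}
The sorting mechanism delivers the same item-ad pairs, at the same prices, as
the mechanism in IJK's Lemma~1, which is the one their theorem describes (see
Appendix~\ref{app:extra}). Our proof does not use this fact.
\end{remark}

Following IJK, call $\{i:q(i)\le\bar q\}$ the \emph{lower-contour bundle} with
cutoff $\bar q$. Set $q(0)=-1$, which serves as the cutoff of the empty bundle.

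\begin{theorem}[IJK, Theorem 1]\label{thm}
Problem \eqref{M} has a solution, namely the sorting mechanism, in which the
following hold.
\begin{enumerate}
\item Each type $\theta<\theta^0$ gets a bundle $\{1,\dots,K^-(\theta)\}$, that
is, the lower-contour bundle with cutoff $\bar q(\theta)=q(K^-(\theta))$. Each
of these items carries an ad, and the ads shown are the top $K^-(\theta)$ by
virtual profit, all with $\rho_\theta\ge0$. Both $K^-$ and $\bar q$ are
increasing on $[0,\theta^0)$.
\item Each type $\theta>\theta^0$ gets every item. The ads shown are the top
$K^+(\theta)\le I$ by virtual profit, all with $\rho_\theta\ge0$, and $K^+$ is
decreasing on $(\theta^0,1]$.
\end{enumerate}
\end{theorem}

The shape and growth of the bundles in Part~1 come from a count. Let
$\theta<\theta^0$. Item $i$ is allocated when at least $I$ instruments precede
its blackout. The blackouts of better items account for $I-i$ of them, so the
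other $i$ must be ads. That is,
\begin{equation}\label{eq:count}
i\in B(\theta)\iff n_i(\theta)\ge i,\quad\text{where }\
n_i(\theta)=\bigl|\{j\in\J:r(j)+v(\theta)[q(i)-d(j)]\ge0\}\bigr|.
\end{equation}
A blackout destroys at least as much quality as any ad. Hence, as the type
rises, an ad can overtake a blackout but cannot fall behind one. The same count
shows how access depends on the ads available.

\begin{corollary}[IJK, Corollary 1]\label{cor}
If every $r(j)$ and $d(j)$ weakly rises and \eqref{eq:net} still holds, then
$\bar q(\theta)$ weakly rises for every $\theta<\theta^0$.
\end{corollary}

Like IJK, we state the theorem for a selected optimum. Some selection is
unavoidable. For instance, if $I=J=1$, $q(1)=d(1)=1$, and $r(1)=0$, then the
item with its ad is worth nothing to anyone, and it can be given to any
measurable set of types below $\theta^0$. Apart from such worthless offers, the
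theorem describes all optima.

\begin{proposition}\label{prop}
Suppose that $q(1)>0$ and that no ad has $(r(j),d(j))=(0,q(1))$. Then every
solution of \eqref{M} gives almost every type the same items and the same ads
as the sorting mechanism, up to exchanging ads with identical revenue and
disutility.
\end{proposition}

\begin{example}
Let types be uniform, so that $v(\theta)=2\theta-1$. Two items have qualities
$5$ and $6$. Two ads each earn $1$ and have disutilities $d(1)=2$ and $d(2)=3$.
By \eqref{eq:count}, item~1 is allocated once $v\ge-1/2$ and item~2 once
$v\ge-1/4$. Ad~2 is dropped when $v>1/3$ and ad~1 when $v>1/2$. The resulting
menu is as follows.
\begin{center}
\begin{tabular}{lllcc}
\toprule
Types & $S(\theta)$ & Plan & $X$ & $T$\\
\midrule
$[0,1/4)$   & $b_1$, $b_2$ & no access            & $0$  & $0$\\
$[1/4,3/8)$ & ad 2, $b_2$  & item 1 with ad 2     & $2$  & $1/2$\\
$[3/8,2/3]$ & ad 1, ad 2   & both items, both ads & $6$  & $2$\\
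$(2/3,3/4]$ & ad 1         & both items, one ad   & $9$  & $4$\\
$(3/4,1]$   & empty        & both items, no ads   & $11$ & $11/2$\\
\bottomrule
\end{tabular}
\end{center}
As the type rises, ads first replace blackouts and then disappear. The two ads
trade places in the ranking at $\theta^0=1/2$.
\end{example}

\section{Conclusion}

In IJK's model, withholding content and showing ads are two uses of the same
$I$ slots, and one ranking by virtual profit settles both decisions. The
argument relies on an ad's revenue and nuisance being independent of the item
that carries it. When they depend on the item, as in some of IJK's extensions,
the pairing affects payoffs and Lemma~\ref{lem:sets} no longer applies.

\appendix
\begin{center}
\LARGE\textbf{Appendix}
\end{center}

\section{Proofs of Lemmas \ref{lem:sets} and \ref{lem:opt},
Theorem \ref{thm}, and Corollary \ref{cor}}\label{app:main}

\subsection{Proof of Lemma \ref{lem:sets}}

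An allocation whose bundle $B$ has $m$ ad-free items uses $I-|B|$ blackouts and
$|B|-m$ ads, so $|S|=I-m$. Conversely, given $|S|\le I$, let
$B=\{i:b_i\notin S\}$. Then $S$ contains $I-|B|$ blackouts and hence at most
$|B|$ ads, which can be placed on distinct items of $B$. Finally,
$X=Q-\sum_{s\in S}d(s)$ and $R=\sum_{s\in S}r(s)$, which gives
\eqref{eq:sum}. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:opt}}

In Definition~\ref{def:sort}, listed instruments have $\rho_\theta\ge0$ and
unlisted ones have $\rho_\theta\le0$. Thus $S(\theta)$ maximizes
$\sum_{s\in S}\rho_\theta(s)$ subject to $|S|\le I$. By Lemma~\ref{lem:sets},
the sorting mechanism maximizes virtual surplus at every type. Its allocation
rule is measurable, being determined by finitely many comparisons of continuous
functions of $\theta$. The rest is the standard argument of \citet{Myerson}.

Take any mechanism that satisfies \eqref{IC} and \eqref{IR}. By \eqref{IC}, $U$
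is a maximum of affine functions with bounded slopes, so it is convex and
Lipschitz, and $X(t)$ is a subgradient at $t$. Hence
$U(\theta)=U(0)+\int_0^\theta X(t)\dd t$, and Fubini's theorem gives
$\int_0^1U\dd F=U(0)+\int_0^1[1-F(t)]X(t)\dd t$. Substituting $T=\theta X-U$,
we obtain
\[
\int_0^1(T+R)\dd F=\int_0^1(vX+R)\dd F-U(0).
\]
Because $U(0)\ge0$, revenue is at most the expectation of the maximal virtual
surplus. Equality holds if and only if $U(0)=0$ and virtual surplus is maximal
almost everywhere.

Both claims therefore follow if the sorting mechanism satisfies \eqref{IC},
\eqref{IR}, and $U(0)=0$. By \eqref{eq:price}, it has
$U(\theta)=\int_0^\theta X(t)\dd t\ge0$, which gives the last two. For any
types $\theta$ and $t$, pointwise optimality at each of them yields
\[
v(\theta)[X(\theta)-X(t)]\ \ge\ R(t)-R(\theta)\ \ge\ v(t)[X(\theta)-X(t)].
\]
As $v$ is strictly increasing, $X$ is increasing. Thus
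$U(\theta)-U(t)=\int_t^\theta X(z)\dd z\ge(\theta-t)X(t)$, which is
\eqref{IC}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm}}

The sorting mechanism is optimal by Lemma~\ref{lem:opt}. By construction, the
ads it shows to any type are the top ones by virtual profit, and all have
$\rho_\theta\ge0$.

Let $\theta<\theta^0$. Then $|S(\theta)|=I$, so every allocated item carries an
ad by Lemma~\ref{lem:sets}. The entries that precede $b_i$ are the $I-i$
blackouts $b_{i+1},\dots,b_I$ and the $n_i(\theta)$ ads with
$\rho_\theta(j)\ge\rho_\theta(b_i)$. Hence $b_i\notin S(\theta)$ if and only if
$I-i+n_i(\theta)\ge I$, which proves \eqref{eq:count}. The count $n_i(\theta)$
is decreasing in $i$ because $v(\theta)<0$, so $B(\theta)$ has the form
$\{1,\dots,K^-(\theta)\}$. The count is increasing in $\theta$ because
$q(i)\ge d(j)$, so $K^-$ and $\bar q$ are increasing.

Let $\theta>\theta^0$. Then $S(\theta)$ contains no blackout, so
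$B(\theta)=\I$. The number of ads shown is
$K^+(\theta)=\min\bigl\{I,\,|\{j\in\J:r(j)\ge v(\theta)d(j)\}|\bigr\}$, which
is decreasing in $\theta$ because $d(j)\ge0$. \hfill$\square$

\subsection{Proof of Corollary \ref{cor}}

When $v(\theta)<0$, the expression $r(j)+v(\theta)[q(i)-d(j)]$ is increasing in
$r(j)$ and $d(j)$. So is each $n_i(\theta)$, and the claim follows from
\eqref{eq:count}. \hfill$\square$

\section{Details for Remark \ref{rem:same} and Proof of
Proposition \ref{prop}}\label{app:extra}

\subsection{Details for Remark \ref{rem:same}}

Fix $\theta$ and order all ads as $j_1,\dots,j_J$ by decreasing $\rho_\theta$,
with ties broken as in Definition~\ref{def:sort}. IJK's negative assortative
policy sets $\pi(i)=j_i$ if $i\le J$ and $\rho_\theta(j_i)\ge0$, and
$\pi(i)=\emptyset$ otherwise. Their mechanism charges \eqref{eq:price} and
allocates item $i$ exactly when
\[
r(\pi(i))+v(\theta)[q(i)-d(\pi(i))]\ge0.
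\]
For $\theta\ge\theta^0$, this inequality holds for every item by
\eqref{eq:net}. For $\theta<\theta^0$ and $i\le J$, it says that the $i$-th
best ad precedes $b_i$, that is, $n_i(\theta)\ge i$. For $\theta<\theta^0$ and
$i>J$, it fails because $q(i)>q(1)\ge0$, and $n_i(\theta)\ge i$ fails as well.
Their bundle is therefore $B(\theta)$, and both mechanisms place the $k$-th ad
shown on item $k$.

\subsection{Proof of Proposition \ref{prop}}

Under the hypotheses, no instrument has $(r,d)=(0,0)$. Because
$d(j)\le q(1)<\dots<q(I)$, two instruments can have the same pair $(r,d)$ only
if both are ads. Each virtual profit is affine in $v(\theta)$, and $v$ is
injective. Hence, for all but finitely many types, every virtual profit is
nonzero and only identical ads tie. At such a type, a set $S$ that maximizes
\eqref{eq:sum} subject to $|S|\le I$ must consist of the $I$ best instruments
with positive virtual profit, or of all of them if there are fewer. This set is
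unique up to exchanging identical ads. By Lemma~\ref{lem:opt}, every solution
of \eqref{M} uses it at almost every type. \hfill$\square$

\end{document}
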